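\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\Veff}{V_{\mathrm{eff}}}
\newcommand{\Rem}{\mathrm{Rem}}
\newcommand{\hL}{\widehat{L}_N}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the CLT for $\beta$-ensembles with Freud weights}
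\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the one-dimensional log-gas in the potential $c_p|x|^p$, for any $p\geq2$ and $\beta>0$. Dworaczek Guera, Memin and Pain proved that linear statistics of $\cC^3$ functions with at most exponential growth converge in moments to a Gaussian law, by first establishing an optimal local law. We give an elementary proof of this theorem which uses no local law. The error in the loop equations is bounded by a single negative Sobolev norm of the fluctuation measure. The energy controls the high frequencies of this norm, and the loop equations themselves control the low ones.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Setting of the problem}

Fix $\beta>0$ and $p\geq2$, and set
\[
V(x)\coloneqq c_p|x|^p,\qquad c_p\coloneqq\frac{\Gamma(\frac p2)\Gamma(\frac12)}{\Gamma(\frac{p+1}2)}.
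\]
The \emph{$\beta$-ensemble with Freud weight} is the law on $\R^N$ defined by
\begin{equation}\label{eq:model}
\diff\P(\lambda)\coloneqq\frac{1}{Z_N}e^{-\frac\beta2H_N(\lambda)}\diff\lambda,
\qquad
H_N(\lambda)\coloneqq-\sum_{i\neq j}\log|\lambda_i-\lambda_j|+N\sum_{i=1}^NV(\lambda_i).
\end{equation}
For large $N$, the empirical measure $\mu_N\coloneqq\frac1N\sum_i\delta_{\lambda_i}$ is close to the \emph{equilibrium measure} $\mu_V$, that is the probability measure minimizing
\[
\cE(\mu)\coloneqq\int V\diff\mu-\iint\log|x-y|\diff\mu(x)\diff\mu(y).
\]
With the above value of $c_p$, its support is $[-1,1]$. We study the fluctuation measure
\[
L_N\coloneqq N(\mu_N-\mu_V)
\]
through the linear statistics $L_N(f)\coloneqq\int f\diff L_N$. The difficulty of this model is that $V$ is not $\cC^3$ at the origin when $2<p\leq3$, so that the central limit theorems (CLT) for smooth potentials do not apply.

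\subsection{Main result}

Let $\sigma(x)\coloneqq\sqrt{1-x^2}$ and let $\diff\nu(x)\coloneqq\diff x/(\pi\sigma(x))$ be the arcsine law on $[-1,1]$. For $g\in\cC^1(\R)$, we define on the whole real line
\begin{equation}\label{eq:def_T}
T[g](x)\coloneqq\int_{-1}^1\frac{g(x)-g(t)}{x-t}\diff\nu(t),
\qquad r\coloneqq\frac12T[V'],
\qquad \Xi^{-1}[g]\coloneqq-\frac{T[g]}{r}.
\end{equation}
Note that $r>0$, since $V'$ is strictly increasing. The notation $\Xi^{-1}$ is justified by Lemma~\ref{lem:inverse}. Our goal is to prove the following result, which is \cite[Theorem~1.1]{DMP}.

\begin{theorem}[CLT]\label{thm:CLT}
Let $p\geq2$ and $\beta>0$. Let $f\in\cC^3(\R)$ satisfy $|f(x)|\leq Ce^{C|x|}$ on $\R$ for some $C>0$. Then, as $N\to\infty$, every moment of $L_N(f)$ converges to the corresponding moment of the Gaussian law with mean and variance
\begin{align*}
m_V(f)&\coloneqq\Big(\frac12-\frac1\beta\Big)\int_{-1}^1\Xi^{-1}[f]'(x)\diff\mu_V(x),\\
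v(f)&\coloneqq\frac{1}{2\beta\pi^2}\iint_{[-1,1]^2}\Big(\frac{f(x)-f(y)}{x-y}\Big)^2\frac{1-xy}{\sigma(x)\sigma(y)}\diff x\diff y.
\end{align*}
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item The variance is printed in \cite{DMP} with the prefactor $1/(\beta\pi^2)$, because a factor $\frac12$ is dropped in the last integration by parts of the proof of their Lemma~6.1. The prefactor above is the correct one, and agrees with \cite{AHMP,DLP}. As a check, take $p=2$, so that $V(x)=2x^2$. The interaction is translation invariant, hence $\sum_i\lambda_i$ is exactly Gaussian with variance $1/(2\beta)$, and this is $v(f)$ for $f(x)=x$.
\item Besides standard real analysis, including the Hausdorff--Young inequality, the proof only uses the classical description of $\mu_V$ recalled in \eqref{eq:density} and \eqref{eq:EL}. No probabilistic estimate is taken from the literature.
\item The optimal local law of \cite{DMP} is a separate result of that paper. It is neither used nor reproved here.
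\end{itemize}
\end{remark}

\subsection{Connection with the literature}

\paragraph{Central limit theorems.}
The CLT for $\beta$-ensembles goes back to Johansson \cite{Joh} for polynomial potentials. Analytic potentials are treated in \cite{BG}, and potentials with sufficiently many derivatives in \cite{BLS,LLW,AHMP}. Recent works cover varying temperatures for analytic $V$ \cite{DLP} and rough test functions for quadratic $V$ \cite{Zha}. For Freud weights, the case $p>3$, $f(x)=x^2$ is due to \cite{DFGZ}. The only earlier proof of Theorem~\ref{thm:CLT} that we know is the one of \cite{DMP}. It adapts the local law of \cite{BMP} to a pseudo-analytic extension of $xV'(x)$, and runs through five successive local laws linked by the Helffer--Sj\"ostrand formula.

\paragraph{Origin of the tools.}
Our general scheme is the classical one: an energy bound, a bootstrap through the loop equations, and a recursion on moments. It comes from \cite{Joh,BG} and is presented in \cite[Chapter~4]{Gui}. Bounds on outliers and on a regularized energy, as in Section~\ref{sec:apriori}, are also well known \cite{BPS,Joh,MMS}, and we include short proofs. The Fourier factorization of the quadratic error term is used in \cite{Gui,AHMP}, and bounding this term by an energy is the subject of commutator estimates, see \cite{HRS} and the references there. Estimating different ranges of frequencies by different methods is common for rough test functions, see e.g.\ \cite{SW}. The formula for $\Xi^{-1}$ on $[-1,1]$ is Tricomi's \cite{Tri}, and \eqref{eq:factorization} is a real-variable form of the factorization used for analytic potentials in \cite{BG}.

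What we add is the observation that this scheme is sufficient for all $p\geq2$, once it is run on the quantity $Q_N$ defined in \eqref{eq:def_Q}. This is the content of Lemma~\ref{lem:anisotropy} and Proposition~\ref{prop:Q}.

\subsection{Definitions and strategy}

\paragraph{The equilibrium measure.}
The density $\rho$ of $\mu_V$ is given, for $0<|x|<1$, by
\begin{equation}\label{eq:density}
\rho(x)=\frac{p|x|^{p-1}}{\pi}\int_{|x|}^1\frac{y^{-p}}{\sigma(y)}\diff y=\frac{r(x)\sigma(x)}{\pi},
\end{equation}
see \cite[Theorem~IV.5.1]{ST} for the first expression and \cite[Theorem~11.2.4]{PS} for the second one. In particular $\rho$ is bounded. By the Euler--Lagrange conditions \cite[Theorem~I.1.3]{ST}, there is $\ell\in\R$ such that the continuous function
\begin{equation}\label{eq:EL}
\Veff(x)\coloneqq V(x)-2\int\log|x-y|\diff\mu_V(y)-\ell
\quad\text{is nonnegative on $\R$ and zero on $[-1,1]$.}
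\end{equation}

\paragraph{Regularity exponents.}
If $p>2$, we fix $s\in(1,2]$ such that $s(3-p)<1$. If $p=2$, we take $s=2$. In both cases $V'$ belongs to the Sobolev space $W^{2,s}_{\mathrm{loc}}(\R)$. We set
\[
\delta\coloneqq1-1/s\in(0,1/2].
\]

\paragraph{Strategy.}
For $\psi\in\cC^1(\R)$, write $\Delta\psi(x,y)\coloneqq\frac{\psi(x)-\psi(y)}{x-y}$, with $\Delta\psi(x,x)\coloneqq\psi'(x)$. The \emph{master operator} and the \emph{anisotropy} are
\[
\Xi[\psi](x)\coloneqq-\frac12\psi(x)V'(x)+\int\Delta\psi(x,t)\diff\mu_V(t),
\qquad
A_N(\psi)\coloneqq\iint\Delta\psi(x,y)\diff L_N(x)\diff L_N(y).
\]
If $\Xi[\psi]=f$ up to a constant, then the moments of $L_N(f)$ satisfy an approximate Gaussian recursion, whose main error is $A_N(\psi)/N$. As explained in \cite[Section~1.4]{DMP}, the obstacle is that $\psi''$ is in general of order $|x|^{p-3}$ at the origin when $2<p<3$. For $p\leq5/2$ it is not even square integrable, and the usual bounds on $A_N(\psi)$ fail.

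However, $\psi''$ is locally in $L^s$. We show that, after a cutoff, this gives $|A_N(\psi)|\leq CQ_N$, where
\begin{equation}\label{eq:def_Q}
Q_N\coloneqq\int_0^\infty\frac{|\hL(u)|^2}{(1+u)^{1+\delta}}\diff u,
\qquad \hL(u)\coloneqq\int e^{\ii ux}\diff L_N(x).
\end{equation}
It remains to prove that $Q_N=o(N)$. The logarithmic energy is the same integral with the weight $1/u$, and it is $O(N\log N)$ once regularized. Hence the frequencies above $M$ contribute $O((1+M)^{-\delta}N\log N+1)$ to $Q_N$. In particular $Q_N=O(N\log N)$, and the loop equations turn this into $\hL(u)=O((1+u)^3\log N)$. Using this last bound below $M=N^{1/8}$ and the energy above $M$ gives $Q_N=o(N)$. The derivatives lost in the bootstrap thus only affect the choice of $M$, and no further regularity is asked of $\psi$.

\subsection{Organization of the paper}

Section~\ref{sec:loop} contains the loop equations. We bound the anisotropy in Section~\ref{sec:fourier} and invert $\Xi$ in Section~\ref{sec:inverse}. The estimate $Q_N=o(N)$ is obtained in Section~\ref{sec:bootstrap}, and Theorem~\ref{thm:CLT} in Section~\ref{sec:CLT}. The regularity of $r$ is checked in Appendix~\ref{app:r}.

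\subsection{Notation}

We always take $N\geq2$, and $q$ denotes a positive integer. For a random variable $X$, we write $\|X\|_q\coloneqq\E[|X|^q]^{1/q}$. For a function $g$ and a measure $\mu$, we write $\mu(g)\coloneqq\int g\diff\mu$ and
\[
\|g\|_{\cC^k(J)}\coloneqq\sum_{j=0}^k\sup_J|g^{(j)}|,
\qquad
\|g\|_{W^{2,s}(J)}\coloneqq\sum_{j=0}^2\|g^{(j)}\|_{L^s(J)},
\qquad
\widehat g(\xi)\coloneqq\frac1{2\pi}\int_\R g(x)e^{-\ii\xi x}\diff x,
\]
where $J$ is omitted if $J=\R$. Positive constants $C,c$ may vary from line to line. They may depend on $p,\beta,s,q$ and on the growth rate $\gamma$ introduced below, but never on $N$ or on the test functions.

\section{Loop equations}\label{sec:loop}

We write the loop equations directly as a recursion on moments.

\begin{proposition}[Loop equations]\label{prop:loop}
Let $f\in\cC^1(\R)$ have at most exponential growth, let $\psi\in\cC^1_c(\R)$ and set $X\coloneqq L_N(f)$. For every integer $k\geq0$,
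\begin{equation}\label{eq:loop}
\E[X^{k+1}]=\E[a_NX^k]+k\,\E[b_NX^{k-1}],
\end{equation}
where the last term is absent if $k=0$, and
\[
a_N\coloneqq\Big(\frac12-\frac1\beta\Big)\mu_N(\psi')+\Rem_N,
\qquad
b_N\coloneqq-\frac1\beta\mu_N(\psi f'),
\qquad
\Rem_N\coloneqq L_N(f-\Xi[\psi])-\frac{A_N(\psi)}{2N}.
\]
\end{proposition}

\begin{proof}
The function $\psi(\lambda_i)X^ke^{-\beta H_N/2}$ is absolutely continuous and compactly supported in $\lambda_i$. Its derivative in $\lambda_i$ is integrable on $\R^N$, because $|x|^{\beta-1}$ is locally integrable and $V$ grows at least quadratically. This derivative therefore has integral zero. Summing over $i$, dividing by $\beta NZ_N$ and symmetrizing the interaction term, we get
\[
\E\bigg[X^k\bigg(\frac1\beta\mu_N(\psi')+\frac1{2N}\sum_{i\neq j}\Delta\psi(\lambda_i,\lambda_j)-\frac N2\mu_N(\psi V')\bigg)\bigg]=k\,\E[b_NX^{k-1}].
\]
We add and subtract the diagonal terms, and expand $\mu_N=\mu_V+L_N/N$. The inner parenthesis becomes
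\[
\Big(\frac1\beta-\frac12\Big)\mu_N(\psi')+L_N(\Xi[\psi])+\frac{A_N(\psi)}{2N}
-\frac N2\Big(\mu_V(\psi V')-\iint\Delta\psi\diff\mu_V\diff\mu_V\Big).
\]
The last bracket is the derivative at $t=0$ of the energy $\cE$ of the image of $\mu_V$ by $x\mapsto x+t\psi(x)$, so it vanishes by minimality. What is left equals $X-a_N$.
\end{proof}

\section{An application of the Fourier inversion formula}\label{sec:fourier}

The following deterministic estimate reduces the control of all anisotropy terms to that of $Q_N$.

\begin{lemma}\label{lem:anisotropy}
For every compactly supported $\psi\in W^{2,s}(\R)$, we have $|A_N(\psi)|\leq C\|\psi\|_{W^{2,s}}\,Q_N$.
\end{lemma}

\begin{proof}
The exponent conjugate to $s\in(1,2]$ is $1/\delta$. The Hausdorff--Young inequality $\|\widehat g\|_{L^{1/\delta}}\leq C\|g\|_{L^s}$, applied to $g=\psi-\psi''$, gives $\|(1+\xi^2)\widehat\psi\|_{L^{1/\delta}}\leq C\|\psi\|_{W^{2,s}}$. By H\"older's inequality, $(1+|\xi|)\widehat\psi$ is then integrable and, for $u\geq0$,
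\begin{equation}\label{eq:tail_psi}
\int_{|\xi|>u}|\widehat\psi(\xi)|\diff\xi
\leq C\|\psi\|_{W^{2,s}}\Big(\int_u^\infty\frac{\diff\xi}{(1+\xi^2)^s}\Big)^{1/s}
\leq\frac{C\|\psi\|_{W^{2,s}}}{(1+u)^{1+\delta}}.
\end{equation}
Since $\frac{e^{\ii\xi x}-e^{\ii\xi y}}{x-y}=\ii\int_0^\xi e^{\ii ux}e^{\ii(\xi-u)y}\diff u$, Fourier inversion and Fubini's theorem yield
\[
A_N(\psi)=\ii\int_\R\widehat\psi(\xi)\int_0^\xi\hL(u)\hL(\xi-u)\diff u\diff\xi.
\]
As $|\hL|$ is even, the Cauchy--Schwarz inequality bounds the inner integral by $\int_0^{|\xi|}|\hL(u)|^2\diff u$. Hence
\[
|A_N(\psi)|\leq\int_0^\infty|\hL(u)|^2\int_{|\xi|>u}|\widehat\psi(\xi)|\diff\xi\diff u,
\]
and we conclude with \eqref{eq:tail_psi}.
\end{proof}

\section{The inverse of the master operator}\label{sec:inverse}

We show that the formula in \eqref{eq:def_T} inverts $\Xi$ on the whole line, so that no matching at $\pm1$ is needed. First note that
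\begin{equation}\label{eq:T_average}
T[g](x)=\int_{-1}^1\int_0^1g'(\theta x+(1-\theta)t)\diff\theta\diff\nu(t).
\end{equation}
Thus $T$ maps $\cC^{k+1}(J)$ boundedly into $\cC^k(J)$, for every compact interval $J\supset[-1,1]$. We also need the following consequence of \eqref{eq:density}, proved in Appendix~\ref{app:r}.

\begin{lemma}\label{lem:r}
The function $r$ belongs to $W^{2,s}_{\mathrm{loc}}(\R)$, and hence so does $1/r$.
\end{lemma}

In particular, if $f\in\cC^3(\R)$, then $\Xi^{-1}[f]\in W^{2,s}_{\mathrm{loc}}(\R)\subset\cC^1(\R)$.

\begin{lemma}\label{lem:inverse}
For every $f\in\cC^3(\R)$, we have $\Xi[\Xi^{-1}[f]]=f-\nu(f)$ on $\R$.
\end{lemma}

\begin{proof}
For $h$ locally H\"older continuous, let $S[h](x)\coloneqq\frac1\pi\int_{-1}^1\frac{h(x)-h(t)}{x-t}\sigma(t)\diff t$. We claim that, for every compact interval $J\supset[-1,1]$, every $g\in W^{2,s}(J)$ and $x\in J$,
\begin{equation}\label{eq:ST}
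xT[g](x)-S[T[g]](x)=g(x)-\nu(g).
\end{equation}
Consider first $g(x)=1/(z-x)$ with $z>0$ large, and let $w\coloneqq\sqrt{z^2-1}$. Then $\Delta g(x,t)=g(x)g(t)$, while $\nu(g)=1/w$ and $\frac1\pi\int_{-1}^1g\sigma=z-w$. So $T[g]=g/w$ and $S[g]=(z-w)g$, and the left-hand side of \eqref{eq:ST} is $(x-z+w)g(x)/w=g(x)-1/w$, as claimed. Next, H\"older's inequality gives $|g'(x)-g'(y)|\leq\|g''\|_{L^s(J)}|x-y|^\delta$, and $T[g]$ satisfies the same bound by \eqref{eq:T_average}. Both sides of \eqref{eq:ST} are therefore continuous linear forms in $g\in W^{2,s}(J)$. Expanding $1/(z-x)$ in powers of $1/z$ proves \eqref{eq:ST} for polynomials, and the claim follows by density.

Since $V'$ is odd, \eqref{eq:ST} with $g=V'/2$ reads $V'(x)/2=xr(x)-S[r](x)$. Inserting this and $\rho=r\sigma/\pi$ in the definition of $\Xi$, we find, for $\psi\in\cC^1(\R)$ and $x\in\R$,
\begin{equation}\label{eq:factorization}
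\Xi[\psi](x)=-xr(x)\psi(x)+\psi(x)S[r](x)+\frac1\pi\int_{-1}^1\Delta\psi(x,t)r(t)\sigma(t)\diff t
=S[r\psi](x)-x(r\psi)(x).
\end{equation}
If $r\psi=-T[f]$, this equals $f(x)-\nu(f)$, by \eqref{eq:ST} with $g=f$.
\end{proof}

\section{The bootstrap argument}\label{sec:bootstrap}

\subsection{A priori bounds}\label{sec:apriori}

Both bounds of this subsection come from Jensen's inequality. Because Lemma~\ref{lem:inverse} holds on all of $\R$, we only have to confine the particles to some fixed interval, however large.

\begin{lemma}[Outliers]\label{lem:outliers}
There is $R\geq1$ such that, for all $\gamma\geq0$ and $q\geq1$, the variable
\[
Y_N\coloneqq\sum_{i=1}^Ne^{\gamma|\lambda_i|}\1_{|\lambda_i|>R}
\]
satisfies $\|Y_N\|_q\leq Ce^{-cN}$.
\end{lemma}

\begin{proof}
Given $\lambda_2,\dots,\lambda_N$, the density of $\lambda_1$ is proportional to $F(x)\coloneqq e^{-\beta NV(x)/2}\prod_{j\geq2}|x-\lambda_j|^\beta$. Let $\Pi\coloneqq\prod_{j\geq2}(1+|\lambda_j|)^\beta$. The function $y\mapsto\int_0^1\log|t-y|\diff t-\log(1+|y|)$ is continuous and vanishes at infinity, so it is bounded. By Jensen's inequality,
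\[
\int_\R F\geq\exp\int_0^1\log F\geq e^{-CN}\Pi.
\]
On the other hand, $|x-y|\leq(1+|x|)(1+|y|)$ gives $F(x)\leq e^{-\beta NV(x)/2}(1+|x|)^{\beta N}\Pi$. As $p\geq2$, there are $R\geq1$ and $c_0>0$, depending only on $p$ and $\beta$, such that the density of $\lambda_1$ is at most $e^{-c_0Nx^2}$ for $|x|>R$. By exchangeability,
\[
\|Y_N\|_q\leq N\Big(\int_{|x|>R}e^{q\gamma|x|-c_0Nx^2}\diff x\Big)^{1/q}\leq CNe^{-c_0(N-1)/q}.\qedhere
\]
\end{proof}

\begin{lemma}[Energy]\label{lem:energy}
Let $\varepsilon\coloneqq N^{-2/\delta}$ and
\[
D_N\coloneqq\int_0^\infty|\hL(u)|^2\,\frac{e^{-\varepsilon u}}{u}\diff u.
\]
Then $\|D_N\|_q\leq CN\log N$ for every $q\geq1$.
\end{lemma}

\begin{proof}
Let $G(x)\coloneqq-\log|x|$ and $G_\varepsilon(x)\coloneqq-\frac12\log(x^2+\varepsilon^2)$. We have
\[
G_\varepsilon\leq G,\qquad
\int_\R(G-G_\varepsilon)=\pi\varepsilon,\qquad
G_\varepsilon(x)=\log\frac1\varepsilon+\int_0^\infty(\cos(ux)-1)\frac{e^{-\varepsilon u}}{u}\diff u.
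\]
Since $L_N$ has total mass zero, the last formula gives $D_N=\iint G_\varepsilon(x-y)\diff L_N(x)\diff L_N(y)$. Since $\rho$ is bounded, the first two give $G*\rho-C\varepsilon\leq G_\varepsilon*\rho\leq G*\rho$. Setting $I\coloneqq\mu_V(G*\rho)$, we deduce
\begin{align*}
\sum_{i\neq j}G(\lambda_i-\lambda_j)
&\geq\sum_{i,j}G_\varepsilon(\lambda_i-\lambda_j)-N\log\frac1\varepsilon\\
&=D_N+2N\sum_iG_\varepsilon*\rho(\lambda_i)-N^2\mu_V(G_\varepsilon*\rho)-N\log\frac1\varepsilon\\
&\geq D_N+2N\sum_iG*\rho(\lambda_i)-N^2I-CN\log N.
\end{align*}
By \eqref{eq:EL}, we have $V+2G*\rho=\ell+\Veff$, and integrating against $\mu_V$ shows $\ell-I=\cE(\mu_V)$. Hence
\begin{equation}\label{eq:H_lower}
H_N\geq N^2\cE(\mu_V)+D_N+N\sum_i\Veff(\lambda_i)-CN\log N.
\end{equation}
Moreover $\int H_N\diff\mu_V^{\otimes N}=N^2\cE(\mu_V)-NI$, so Jensen's inequality yields
\begin{equation}\label{eq:Z_lower}
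Z_N\geq(\sup\rho)^{-N}\int e^{-\frac\beta2H_N}\diff\mu_V^{\otimes N}\geq e^{-\frac\beta2N^2\cE(\mu_V)-CN}.
\end{equation}
The function $\Veff$ is nonnegative and equivalent to $V$ at infinity. Thus \eqref{eq:H_lower} and \eqref{eq:Z_lower} imply
\[
\E\big[e^{\frac\beta2D_N}\big]\leq e^{CN\log N}\Big(\int_\R e^{-\frac\beta2\Veff}\Big)^N\leq e^{CN\log N}.
\]
By Markov's inequality, $\P(D_N\geq CN\log N+t)\leq e^{-\beta t/2}$ for all $t\geq0$, and the result follows.
\end{proof}

\subsection{Bounding linear statistics via the master operator}

Let $R$ be given by Lemma~\ref{lem:outliers}, let $K\coloneqq[-R-1,R+1]$, and fix a smooth function $\chi$ with $\1_{[-R,R]}\leq\chi\leq\1_K$. Given $\gamma\geq0$, we set, for $f\in\cC^3(\R)$,
\[
\psi_f\coloneqq\chi\,\Xi^{-1}[f],
\qquad
\|f\|_\star\coloneqq\|f\|_{\cC^3(K)}+\sup_{x\in\R}e^{-\gamma|x|}|f(x)|.
\]
From now on, $a_N$, $b_N$ and $\Rem_N$ are those of Proposition~\ref{prop:loop} for the pair $(f,\psi_f)$.

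\begin{lemma}\label{lem:linear}
Let $f\in\cC^3(\R)$ with $\|f\|_\star<\infty$. Then
\begin{equation}\label{eq:rem}
|\Rem_N|\leq C\|f\|_\star\Big(Y_N+\frac{Q_N}{N}\Big)
\end{equation}
and, for every even $q\geq2$,
\begin{equation}\label{eq:linear}
\|L_N(f)\|_q\leq C\|f\|_\star\Big(1+\frac{\|Q_N\|_q}{N}\Big).
\end{equation}
\end{lemma}

\begin{proof}
We have $\psi_f=-(\chi/r)T[f]$, so Lemma~\ref{lem:r} and \eqref{eq:T_average} give
\begin{equation}\label{eq:psi_f}
\|\psi_f\|_{\cC^1}+\|\psi_f\|_{W^{2,s}}\leq C\|T[f]\|_{\cC^2(K)}\leq C\|f\|_\star.
\end{equation}
Hence $|A_N(\psi_f)|\leq C\|f\|_\star Q_N$ by Lemma~\ref{lem:anisotropy}. The function $f-\nu(f)-\Xi[\psi_f]$ vanishes on $[-R,R]$, by Lemma~\ref{lem:inverse} and because $\chi=1$ there. Elsewhere it is bounded by $C\|f\|_\star e^{\gamma|x|}$, by \eqref{eq:psi_f} and because $\psi_f$ is supported in $K$. As $L_N$ vanishes on constants and $\mu_V$ is supported in $[-R,R]$, we get $|L_N(f-\Xi[\psi_f])|\leq C\|f\|_\star Y_N$. This proves \eqref{eq:rem}.

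Let $t\coloneqq\|L_N(f)\|_q$, which is finite by Lemma~\ref{lem:outliers}. We have $|b_N|\leq C\|f\|_\star^2$ by \eqref{eq:psi_f}. So \eqref{eq:loop} with $k=q-1$ and H\"older's inequality give
\[
t^q\leq\|a_N\|_q\,t^{q-1}+C\|f\|_\star^2\,t^{q-2},
\]
and therefore $t\leq\|a_N\|_q+C\|f\|_\star$. Bounding $\|a_N\|_q$ by \eqref{eq:rem}, \eqref{eq:psi_f} and Lemma~\ref{lem:outliers} yields \eqref{eq:linear}.
\end{proof}

\subsection{Splitting the frequencies}

We can now prove the key estimate.

\begin{proposition}\label{prop:Q}
For every $q\geq1$, we have $\|Q_N\|_q/N\to0$ as $N\to\infty$.
\end{proposition}

\begin{proof}
For every $M\geq0$,
\begin{equation}\label{eq:split}
Q_N\leq\int_0^M|\hL(u)|^2\diff u+\frac{e\,D_N}{(1+M)^\delta}+\frac4\delta.
\end{equation}
Indeed, for $M<u\leq1/\varepsilon$ we have $(1+u)^{-1-\delta}\leq(1+M)^{-\delta}e^{1-\varepsilon u}/u$. Moreover $|\hL|\leq2N$, so the range $u>1/\varepsilon$ contributes at most $4N^2\varepsilon^\delta/\delta=4/\delta$.

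\textbf{First bound.} Taking $M=0$ in \eqref{eq:split} and using Lemma~\ref{lem:energy}, we get $\|Q_N\|_{2q}\leq CN\log N$. We apply \eqref{eq:linear}, with $\gamma=0$, to $x\mapsto\cos(ux)$ and $x\mapsto\sin(ux)$. This gives
\[
\|\hL(u)\|_{2q}\leq C(1+u)^3\log N\qquad\text{for all }u\geq0.
\]

\textbf{Improved bound.} We insert this in \eqref{eq:split} with $M=N^{1/8}$. By Minkowski's inequality and Lemma~\ref{lem:energy},
\[
\|Q_N\|_q\leq CN^{7/8}(\log N)^2+CN^{1-\delta/8}\log N+C=o(N).\qedhere
\]
\end{proof}

\section{Central limit theorem}\label{sec:CLT}

We first identify the limiting variance.

\begin{lemma}[Variance formula]\label{lem:variance}
For $f\in\cC^3(\R)$, we have $-\frac1\beta\mu_V(f'\,\Xi^{-1}[f])=v(f)$.
\end{lemma}

\begin{proof}
By \eqref{eq:def_T} and \eqref{eq:density}, the left-hand side equals
\[
\frac1{\beta\pi^2}\int_{-1}^1\Big(\int_{-1}^1f'(x)\Delta f(x,y)\sigma(x)\diff x\Big)\frac{\diff y}{\sigma(y)}.
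\]
For fixed $y$, the function $x\mapsto\frac12(f(x)-f(y))^2\sigma(x)/(x-y)$ is absolutely continuous on $[-1,1]$ and vanishes at $\pm1$. Its derivative is
\[
f'(x)\Delta f(x,y)\sigma(x)-\frac12\Delta f(x,y)^2\,\frac{1-xy}{\sigma(x)}.
\]
This derivative has integral zero, which gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CLT}]
Choose $\gamma$ such that $\|f\|_\star<\infty$, and let $X\coloneqq L_N(f)$. By \eqref{eq:linear} and Proposition~\ref{prop:Q}, each norm $\|X\|_q$ is bounded uniformly in $N$. The same holds for $L_N(h)$ when $h\in\cC^3_c(\R)$, so that $\mu_N(h)\to\mu_V(h)$ in every $L^q(\P)$. By uniform approximation, this convergence extends to all continuous $h$ with compact support, in particular to $\psi_f'$ and $\psi_ff'$.

Furthermore, $\Rem_N\to0$ in every $L^q(\P)$ by \eqref{eq:rem}, Lemma~\ref{lem:outliers} and Proposition~\ref{prop:Q}. Since $\psi_f=\Xi^{-1}[f]$ on $[-1,1]$, we obtain with Lemma~\ref{lem:variance} that
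\[
a_N\longrightarrow m_V(f)\qquad\text{and}\qquad b_N\longrightarrow v(f)\qquad\text{in }L^2(\P).
\]
By the Cauchy--Schwarz inequality, \eqref{eq:loop} becomes, for each fixed $k\geq0$,
\[
\E[X^{k+1}]=m_V(f)\,\E[X^k]+k\,v(f)\,\E[X^{k-1}]+o(1).
\]
The moments of the Gaussian law with mean $m_V(f)$ and variance $v(f)$ satisfy this recursion without the $o(1)$ term. The theorem follows by induction on $k$.
\end{proof}

\appendix

\section{Regularity of the function \texorpdfstring{$r$}{r}}\label{app:r}

\begin{proof}[Proof of Lemma~\ref{lem:r}]
The function $r$ is positive, and continuous by \eqref{eq:T_average}, so the claim on $1/r$ follows from the one on $r$. If $p=2$, then $r=2$. Assume now that $p>2$.

\textbf{Away from the origin.} Given $x_0\neq0$, write $V'=g_1+g_2$, with $g_1\in\cC^\infty(\R)$ and $g_2=0$ near $x_0$. Then $T[g_1]$ is smooth by \eqref{eq:T_average}. For $x$ near $x_0$, we have $T[g_2](x)=\int\frac{g_2(t)}{t-x}\diff\nu(t)$, which is smooth as well. So $r$ is smooth on $\R\setminus\{0\}$.

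\textbf{Near the origin.} Here $r=\pi\rho/\sigma$, so it is enough to study $\rho$. For $0<|x|<1/2$, we cut the integral in \eqref{eq:density} at $1/2$. On $[|x|,1/2]$, we expand $1/\sigma(y)$ as a power series in $y^2$ and integrate term by term. This gives
\[
\rho(x)=h(x)+|x|^{p-1}(a+b\log|x|),
\]
where $h$ is an even analytic function on $(-1,1)$ and $a,b$ are constants, with $b=0$ unless $p$ is an odd integer. Since $p>2$, the right-hand side extends to a $\cC^1$ function near $0$, and its second derivative is $O(1+|x|^{p-3}\log(1/|x|))$. This bound is in $L^s$ near $0$, because $s(3-p)<1$.
\end{proof}

\end{document}
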